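\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\ND{\mathcal{N}}
\def\K{\mathcal{K}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pack}{pack}

\begin{document}

\title[Inclusions and obstacles from finitely many measurements]{Determining inclusions and obstacles of general shape from finitely many measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many inverse problems can be solved from finitely many measurements when the unknown depends on finitely many parameters. We prove such results for infinite-dimensional classes of shapes. In electrical impedance tomography, in every dimension and under standard a priori bounds, finitely many currents on an arbitrary part of the boundary determine a $C^{2,\alpha}$ inclusion and its constant conductivity. The stability is logarithmic, as it is for complete data. Without a priori bounds, two currents, one of them random, almost surely distinguish a given inclusion from all other analytic inclusions, and in the plane from all other $C^{2,\alpha}$ inclusions. In inverse scattering, under a priori bounds, finitely many plane waves at one frequency determine a sound-hard or impedance obstacle together with its impedance.
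\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and aim of the paper}
The data of an inverse problem are produced by experiments. In electrical impedance tomography (EIT), one experiment consists in injecting a current and recording the boundary voltage. In inverse scattering, it consists in sending a plane wave and recording the far-field pattern. The classical uniqueness theorems use infinitely many experiments. Alberti and Santacesaria \cite{AS} showed that finitely many suffice, for a large family of problems, if the unknown lies in a finite-dimensional space. They asked whether compactness of the set of unknowns could replace this assumption \cite[Section~5]{AS}.

Finitely many real numbers cannot identify an unknown with infinitely many free parameters (Remark~\ref{rem:sharp}). However, the outcome of one experiment in $\R^n$ is a function of $n-1$ variables, and so is an interface. One may therefore hope that finitely many \emph{experiments} determine a general \emph{shape}. The aim of this paper is to prove that they do.

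\subsection{Finite measurements and previous work}
For finite-dimensional unknowns the theory is well developed. Lipschitz stability with finitely many measurements holds on subspaces \cite{Har19,AS} and on manifolds \cite{AAS}. For analytic problems, $2d+1$ random scalar measurements identify $d$ parameters \cite{APSS}. Very recently, Alberti, Sanna and Santacesaria \cite{ASS} and Harrach \cite{Har26} showed that a single random current is enough in EIT. The unknowns in these last works range over countable unions of finite-dimensional sets, and the proofs rest on a count of dimensions.

The recovery of an inclusion from finitely many currents has been studied since the 1980s; see \cite[Chapter~4]{IsaBook}. With all currents, uniqueness is due to Isakov \cite{Isa88} and logarithmic stability to Alessandrini and Di Cristo \cite{AD}. With one or two currents, global uniqueness is known for special shapes, such as polygons, convex polyhedra and balls \cite{FI,BFS,Seo,KS}. For general shapes there are local results, mainly in the plane \cite{BFI,AIP}, and analyticity constraints on inclusions that share their data \cite{AI}. We know of no global result, with any finite number of currents, in a class defined only by regularity bounds.

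In obstacle scattering, Colton and Sleeman \cite{CS} proved that finitely many plane waves determine a sound-soft obstacle contained in a given ball. They count the Dirichlet eigenvalues of the region between two candidates. This region can be very irregular, and the count is not available for other boundary conditions \cite[Section~5.1]{CK}. For sound-hard and impedance obstacles, the results known to us require either all incident directions \cite{KK,CK} or special shapes \cite{LZ,EY}; see \cite{DLT} for recent references.

\subsection{Main contributions}
In Section~\ref{sec:finite} we give a criterion for finitely many experiments to determine all the elements of a compact set. Finite dimensionality is replaced by ellipticity. The linearized boundary data are smoothing, but unique continuation carries exact data up to the unknown interface. There, a few experiments give an elliptic system, whose kernel has finite dimension.

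In Section~\ref{sec:random} we show that one random experiment can separate a given unknown from an infinite-dimensional set of competitors. The count of dimensions is replaced by a comparison between metric entropy and singular values.

Section~\ref{sec:exa} contains the main results, which hold in every dimension $n\ge2$.
\begin{itemize}
\item Finitely many currents determine, with logarithmic stability, every inclusion that satisfies given a priori bounds (Theorem~\ref{thm:eit}). The number of components, their shapes and their conductivities are all unknown.
\item With no a priori bounds, \emph{two} currents almost surely identify a given analytic inclusion among all analytic inclusions. In the plane, analyticity is not needed (Theorem~\ref{thm:two}).
\item Finitely many plane waves determine every sound-hard or impedance obstacle that satisfies given a priori bounds, and its impedance function (Theorem~\ref{thm:scat}).
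\end{itemize}
The number of experiments in Theorems~\ref{thm:eit} and~\ref{thm:scat} comes from compactness and is not explicit. Section~\ref{sec:conc} discusses this and other limitations. The classical facts that we use are stated in Appendix~\ref{sec:app}.

\section{Uniqueness with finitely many experiments}\label{sec:finite}

\subsection{Abstract inverse problem}
Let $\K$ be a compact metric space, $Y$ a normed space, and $F_j\colon\K\to Y$, $j\in\N$, continuous maps. The value $F_j(x)$ is the outcome of the $j$-th experiment. We assume uniqueness for complete data:
\begin{equation}\label{eq:full}
F_j(x_1)=F_j(x_2)\text{ for all }j\in\N\quad\Longrightarrow\quad x_1=x_2 .
\end{equation}
Set $e_N(x_1,x_2)=\max_{j\le N}\|F_j(x_1)-F_j(x_2)\|_Y$. As in the finite-dimensional theory, compactness takes care of distant pairs.

\begin{lemma}\label{lem:cover}
Given an open cover $U_1,\dots,U_r$ of $\K$, there are $N\in\N$ and $\epsilon_0>0$ such that $e_N(x_1,x_2)<\epsilon_0$ implies $x_1,x_2\in U_i$ for some $i$. In particular, if every point has a neighborhood on which finitely many $F_j$ are jointly injective, then finitely many $F_j$ are jointly injective on $\K$.
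\end{lemma}

\begin{proof}
The set $(\K\times\K)\setminus\bigcup_i(U_i\times U_i)$ is compact. By \eqref{eq:full} it is covered by the increasing open sets $\{e_N>0\}$. Hence some $e_N$ has a positive minimum on it.
\end{proof}

\subsection{An ellipticity criterion}
Nearby pairs are the real difficulty, since normalized differences of elements of $\K$ need not form a precompact set. The following assumption addresses it.

\begin{hypothesis}\label{hyp}
For every $x_0\in\K$ there are an open neighborhood $U$, Banach spaces $H$ and $H'$, an injective map $\iota\colon U\to H$, bounded linear operators $T_j\colon H\to H'$ and functions $\delta_j\colon U\times U\to[0,+\infty)$ with these properties.
\begin{enumerate}[(a)]
\item\label{h:a} For every $j$, $\delta_j(x_1,x_2)=0$ whenever $F_j(x_1)=F_j(x_2)$. Moreover, with $z=\iota(x_2)-\iota(x_1)$,
\[
\|T_jz\|\le C_j\,\delta_j(x_1,x_2)+o(\|z\|)\qquad\text{as }x_1,x_2\to x_0 .
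\]
\item\label{h:b} There are $j_0\in\N$, $C>0$ and a compact operator $R$ defined on $H$ such that
\[
\|z\|\le C\sum_{j\le j_0}\|T_jz\|+\|Rz\|,\qquad z\in H .
\]
\item\label{h:c} $\bigcap_j\ker T_j=\{0\}$.
\end{enumerate}
\end{hypothesis}

In EIT, $\delta_j$ will measure the difference of the two potentials just outside the inclusions.

\begin{theorem}\label{thm:abs}
Under Hypothesis~\ref{hyp}, there are $N\in\N$, $C,\epsilon_0>0$ and finitely many of the neighborhoods $U$ with the following property. If $e_N(x_1,x_2)<\epsilon_0$, then one of these neighborhoods contains $x_1$ and $x_2$, and
\begin{equation}\label{eq:abs}
\|\iota(x_2)-\iota(x_1)\|\le C\sum_{j\le N}\delta_j(x_1,x_2).
\end{equation}
In particular, $(F_1,\dots,F_N)$ is injective on $\K$.
\end{theorem}

\begin{proof}
Fix $x_0$. We claim that $\|z\|\le C\sum_{j\le N}\|T_jz\|$ on $H$ for some $N$ and $C$. Otherwise there are unit vectors $z_N$ with $\sum_{j\le N}\|T_jz_N\|\to0$. Along a subsequence $Rz_N$ converges, and \ref{h:b} shows that this subsequence is Cauchy. Its limit is a unit vector annihilated by every $T_j$, against \ref{h:c}.

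By the claim and \ref{h:a}, estimate \eqref{eq:abs} holds on a smaller neighborhood of $x_0$. We cover $\K$ by finitely many of these and apply Lemma~\ref{lem:cover}.
\end{proof}

\section{Separation by one random experiment}\label{sec:random}

Let $X$ and $Y$ be separable real Hilbert spaces, and let $\gamma$ be a centered Gaussian measure on $X$ with Cameron--Martin space $H_\gamma$. Denote by $\pack(\mathcal Z,\epsilon)$ the largest cardinality of an $\epsilon$-separated subset of $\mathcal Z$. The next result uses a covering argument in the style of Hunt and Kaloshin \cite{HK}. Its first assumption is a quantitative form of the infinite-rank condition of \cite{ASS,Har26}.

\begin{theorem}\label{thm:random}
Let $n\ge2$ and let $\mathcal Z$ be a set of bounded operators from $X$ to $Y$. Assume that:
\begin{enumerate}[(i)]
\item\label{r:i} for every $B\in\mathcal Z$ there is $C>0$ such that, for all $\ell\ge1$, the inequality $\|Bg\|\ge e^{-C\ell}\|g\|_{H_\gamma}$ holds on a finite-dimensional subspace of $H_\gamma$ of dimension at least $\ell^{n-1}/C$;
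\item\label{r:ii} in the operator norm, $\log\pack(\mathcal Z,\epsilon)=o(|\log\epsilon|^n)$ as $\epsilon\to0$.
\end{enumerate}
Then $\gamma$-almost every $g$ satisfies $Bg\ne0$ for all $B\in\mathcal Z$.
\end{theorem}

\begin{proof}
By taking countable unions, we may assume that $C$ is the same for all $B$, and consider only vectors with $\|g\|\le r$. Let $\epsilon=e^{-2C\ell}$ and choose a maximal $\epsilon$-separated subset of $\mathcal Z$. It has $\exp(o(\ell^n))$ elements. If $Bg=0$ for some $B\in\mathcal Z$, then $\|B'g\|\le r\epsilon$ for one of these elements $B'$.

Let $V$ be the subspace given by \ref{r:i} for $B'$. Write $g=g_V+g'$, where $g_V$ is a standard Gaussian vector in $(V,\|\cdot\|_{H_\gamma})$ and $g'$ is independent of it. Given $g'$, the condition $\|B'g\|\le r\epsilon$ confines $g_V$ to a set of diameter at most $2re^{-C\ell}$, hence to a cube of that side. For large $\ell$, its probability is at most
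\[
(2re^{-C\ell})^{\ell^{n-1}/C}=\exp\bigl(-\ell^n+O(\ell^{n-1})\bigr).
\]
We sum over $B'$ and let $\ell\to+\infty$.
\end{proof}

\section{Examples}\label{sec:exa}

Fix $n\ge2$ and $\alpha\in(0,1)$. A nonempty bounded open set $D\subseteq\R^n$ is called \emph{$L$-regular} if, in suitable Euclidean coordinates centered at any point of $\partial D$,
\[
D\cap B(0,1/L)=\{x_n<\psi(x')\}\cap B(0,1/L),\qquad\|\psi\|_{C^{2,\alpha}}\le L .
\]
Its outer unit normal is denoted by $\nu$.

\subsection{Electrical impedance tomography}
Let $\Omega\subseteq\R^n$ be a bounded domain with smooth connected boundary, and let $\Gamma\subseteq\partial\Omega$ be open and nonempty. By an \emph{inclusion} we mean a conductivity
\[
\sigma=1+(\kappa-1)\mathbf 1_D ,
\]
where $D\Subset\Omega$ is a nonempty open set of class $C^{2,\alpha}$, $\Omega\setminus\overline D$ is connected, and on each component of $D$ the function $\kappa$ is a positive constant other than $1$. The boundary of each component is then connected. The inclusion is \emph{analytic} if $\partial D$ is real analytic.

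Let $L^2_\diamond(\Gamma)$ be the space of real functions in $L^2(\Gamma)$ with zero mean. For $g\in L^2_\diamond(\Gamma)$, the potential $u=u^g_\sigma\in H^1(\Omega)$ is defined by
\[
\int_\Omega\sigma\nabla u\cdot\nabla\varphi=\int_\Gamma g\varphi\quad\text{for all }\varphi\in H^1(\Omega),\qquad\int_\Gamma u=0 .
\]
The measured voltage is $\ND_\sigma g=u^g_\sigma|_\Gamma$.

\medskip
\textbf{Inverse inclusion problem.} Given $\ND_\sigma g_1,\dots,\ND_\sigma g_N$, find $D$ and $\kappa$.
\medskip

For $L\ge1$, let $\K_L$ be the set of inclusions such that
\begin{itemize}
\item $D$ is $L$-regular and $\dist(D,\partial\Omega)\ge1/L$;
\item $1/L\le\kappa\le L$ and $|\kappa-1|\ge1/L$.
\end{itemize}
By the Arzel\`a--Ascoli theorem, $\K_L$ is compact for the distance
\[
d(\sigma_1,\sigma_2)=d_{\mathcal H}(\partial D_1,\partial D_2)+\|\sigma_1-\sigma_2\|_{L^1(\Omega)},
\]
where $d_{\mathcal H}$ is the Hausdorff distance. Every inclusion belongs to some $\K_L$.

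\begin{theorem}\label{thm:eit}
Let $(g_j)_{j\in\N}$ span a dense subspace of $L^2_\diamond(\Gamma)$, and let $L\ge1$. There exist $N\in\N$ and $C,\mu>0$ such that, for all $\sigma_1,\sigma_2\in\K_L$ and $\epsilon\in(0,\frac12)$,
\[
\max_{j\le N}\|\ND_{\sigma_1}g_j-\ND_{\sigma_2}g_j\|_{L^2(\Gamma)}\le\epsilon
\quad\Longrightarrow\quad d(\sigma_1,\sigma_2)\le C|\log\epsilon|^{-\mu}.
\]
In particular, the voltages produced by $g_1,\dots,g_N$ determine every element of $\K_L$.
\end{theorem}

\begin{remark}\label{rem:sharp}
For large $L$, the set $\K_L$ contains spheres of every dimension. By the Borsuk--Ulam theorem, no finite family of continuous scalar measurements is injective on it. Also, apart from the value of $\mu$, the logarithmic rate cannot be improved even with complete data \cite{DR}.
\end{remark}

For the second result, fix a small geodesic ball $\Gamma'\Subset\Gamma$. For $m\in\N$, let $W_m\subseteq L^2_\diamond(\Gamma)$ be the space of functions in $H^m_0(\Gamma')$ with zero mean. Let $\gamma$ be a centered Gaussian measure on $L^2_\diamond(\Gamma)$ such that $W_m\subseteq H_\gamma$ for some $m$. The embedding is continuous by the closed graph theorem. For instance, if $\Gamma=\partial\Omega$, one can take the law of $\sum_jj^{-1}\xi_je_j$, where the $e_j$ are the normalized nonconstant eigenfunctions of the Laplacian of $\partial\Omega$ and the $\xi_j$ are independent standard Gaussians.

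\begin{theorem}\label{thm:two}
Let $\sigma^\dagger$ be an inclusion and let $g_1\in L^2_\diamond(\Gamma)$ be nonzero. For $\gamma$-almost every $g_2$, the equations
\[
\ND_\sigma g_1=\ND_{\sigma^\dagger}g_1,\qquad\ND_\sigma g_2=\ND_{\sigma^\dagger}g_2
\]
have the following properties.
\begin{enumerate}[(i)]
\item\label{t:i} They are satisfied by no analytic inclusion $\sigma\ne\sigma^\dagger$.
\item\label{t:ii} If $n=2$, and $g_1$ (extended by zero) is nonnegative on an arc of $\partial\Omega$ and nonpositive on its complement, they are satisfied by no inclusion $\sigma\ne\sigma^\dagger$.
\end{enumerate}
\end{theorem}

The exceptional null set may depend on $\sigma^\dagger$ and $g_1$. No bound is imposed on the regularity of $\sigma$, on its contrast or on its number of components.

We now turn to the proofs. The identity
\[
\langle(\ND_{\sigma_1}-\ND_{\sigma_2})g,g'\rangle=\int_\Omega(\sigma_2-\sigma_1)\nabla u^g_{\sigma_1}\cdot\nabla u^{g'}_{\sigma_2}
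\]
and the Schauder estimates \ref{a:sch} give
\begin{equation}\label{eq:lip}
\|\ND_{\sigma_1}-\ND_{\sigma_2}\|\le C\|\sigma_1-\sigma_2\|_{L^1(\Omega)},\qquad\sigma_1,\sigma_2\in\K_L .
\end{equation}

\subsubsection*{The equation on the interface}
A \emph{chart} consists of a smooth closed hypersurface $S$, with $M$ components and outer unit normal $X$, and a tubular neighborhood
\[
\omega=\{y+tX(y):y\in S,\ |t|<t_0\}\Subset\Omega .
\]
An inclusion belongs to the chart if $\partial D\subseteq\omega$ and $D\cap\omega=\{t<h(y)\}$, where $h\in C^{2,\alpha}(S)$ and $|h|<t_0/2$. Its coordinates are
\[
\iota(\sigma)=(h,\kappa)\in H:=H^{1/2}(S)\times\R^M,\qquad\|(h,\kappa)\|=\|h\|_{H^{1/2}}+|\kappa| .
\]
Every $\sigma_0\in\K_L$ belongs to a chart, and the nearby elements of $\K_L$ belong to the same one. As $\sigma\to\sigma_0$ in $\K_L$, we have $\kappa\to\kappa_0$, and $h$ stays bounded in $C^{2,\alpha}(S)$ and tends to $h_0$ in $C^2(S)$.

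Fix $\sigma_0\in\K_L$ and a chart containing it. Write $\Sigma=\partial D_0$ and $\kappa=\kappa_0$. We identify functions on $S$ and on $\Sigma$ through the graph map. Superscripts $-$ and $+$ denote traces on $\Sigma$ from inside and outside. Let $\Lambda\colon H^{1/2}(\Sigma)\to H^{-1/2}(\Sigma)$ be the Dirichlet-to-Neumann map of the Laplacian in $D_0$.

Given a current $g$, put $u=u^g_{\sigma_0}$ and
\[
a=\partial_\nu u^-,\qquad b=\nabla_\Sigma u .
\]
Both are of class $C^{1,\alpha}$. For $z=(h,\tau)\in H$, set $\rho=(X\cdot\nu)h$ and
\begin{equation}\label{eq:T}
T_gz=\kappa\,\Lambda(\rho a)-\dv_\Sigma(\rho b)+\frac{\tau}{\kappa-1}\,a .
\end{equation}
The operator $T_g\colon H\to H^{-1/2}(\Sigma)$ is bounded, and linear in $g$. Since $X\cdot\nu$ is positive and $C^1$, the functions $\rho$ and $h$ have equivalent norms in $L^2$ and in $H^{1/2}$.

For $\sigma_1,\sigma_2$ near $\sigma_0$, the set $G=\Omega\setminus\overline{D_1\cup D_2}$ is bounded by $\partial\Omega$ and by the graph of $\max(h_1,h_2)$. It is therefore a connected Lipschitz domain, with uniform constants. We define
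\[
\delta_g(\sigma_1,\sigma_2)=\|\nabla(u^g_{\sigma_1}-u^g_{\sigma_2})\|_{L^2(\omega\cap G)} .
\]
By uniqueness for the Cauchy problem, $\delta_g=0$ if $\ND_{\sigma_1}g=\ND_{\sigma_2}g$.

Formula \eqref{eq:T} comes from the classical shape derivative \cite{BFI,HR}. The point of the next lemma is that the remainder is small in $H^{1/2}$, the norm in which $T_g$ will be elliptic.

\begin{lemma}\label{lem:lin}
Let $z=(h,\tau)=\iota(\sigma_2)-\iota(\sigma_1)$. As $\sigma_1,\sigma_2\to\sigma_0$ in $\K_L$,
\[
\|T_gz\|_{H^{-1/2}(\Sigma)}\le C\delta_g(\sigma_1,\sigma_2)+o(\|z\|).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: change of variables.} Choose a linear map $\mathcal E$ from functions on $S$ to vector fields supported in a fixed compact subset of $\omega$, with $\mathcal Ef=fX$ on $\Sigma$, which is bounded from $H^{1/2}$ to $H^1$ and from $C^2$ to $C^2$. It is obtained by cutting off and patching the usual local extensions $\int f(y+s\zeta)\phi(\zeta)\,d\zeta$, where $s=t-h_0(y)$ and $\phi$ is a mollifier.

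Let $V_i=\mathcal E(h_i-h_0)$ and $V=V_2-V_1$. Then $V_i\to0$ in $C^2$ and $\|V\|_{H^1}\le C\|z\|$. The diffeomorphism $\Psi_i=\mathrm{id}+V_i$ maps $D_0$ onto $D_i$. With $u_i=u^g_{\sigma_i}$, the function $v_i=u_i\circ\Psi_i$ is the potential generated by $g$ in the conductivity
\[
A_i=(\sigma_i\circ\Psi_i)\det(D\Psi_i)\,D\Psi_i^{-1}D\Psi_i^{-T}.
\]
This is a smooth function of $(DV_i,\kappa_i)$. Hence $A_i\to\sigma_0I$ uniformly and
\begin{gather*}
|A_2-A_1-\dot A|\le o(1)\,(|DV|+|\tau|\mathbf 1_{D_0}),\\
\dot A:=\sigma_0\bigl((\dv V)I-DV-DV^T\bigr)+\tau\mathbf 1_{D_0}I .
\end{gather*}
The $v_i$ tend to $u$ in $H^1(\Omega)$, and in $D_0\cup\omega$ they are bounded in $C^2$ on each side of $\Sigma$. So $\nabla v_i\to\nabla u$ uniformly there. Let $\dot v\in H^1(\Omega)$ solve
\[
\int_\Omega\sigma_0\nabla\dot v\cdot\nabla\varphi=-\int_\Omega\dot A\nabla u\cdot\nabla\varphi,\qquad\varphi\in H^1(\Omega).
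\]
Comparing this with $\int A_1\nabla(v_2-v_1)\cdot\nabla\varphi=-\int(A_2-A_1)\nabla v_2\cdot\nabla\varphi$, we get
\begin{equation}\label{eq:mat}
\|\nabla(v_2-v_1-\dot v)\|_{L^2(\Omega)}=o(\|z\|).
\end{equation}

\emph{Step 2: jump relations.} Let $\dot w=\dot v-V\cdot\nabla u$, which is in $H^1$ on each side of $\Sigma$. Since $\partial_\nu u^+=\kappa a$, we have
\[
\dot w^--\dot w^+=(\kappa-1)\rho a .
\]
Off $\Sigma$ the function $u$ is harmonic, so for $\varphi\in C_c^\infty(\Omega)$
\begin{multline*}
\bigl((\dv V)I-DV-DV^T\bigr)\nabla u\cdot\nabla\varphi+\nabla(V\cdot\nabla u)\cdot\nabla\varphi\\
=\dv\bigl((\nabla u\cdot\nabla\varphi)V-(V\cdot\nabla\varphi)\nabla u\bigr).
\end{multline*}
On $\Sigma$, the normal component of the last field is $\rho\,b\cdot\nabla_\Sigma\varphi-(V\cdot\nabla_\Sigma\varphi)\partial_\nu u^\pm$. We multiply by $\sigma_0$, integrate, and use the continuity of $\sigma_0\partial_\nu u$:
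\[
\int_{\Omega\setminus\Sigma}\sigma_0\nabla\dot w\cdot\nabla\varphi=-\int_\Sigma\bigl(\tau a\varphi+(\kappa-1)\rho\,b\cdot\nabla_\Sigma\varphi\bigr).
\]
Thus $\dot w$ is harmonic off $\Sigma$, and $\kappa\Lambda\dot w^--\partial_\nu\dot w^+=(\kappa-1)\dv_\Sigma(\rho b)-\tau a$. Eliminating $\dot w^-$ gives
\[
(\kappa-1)T_gz=\partial_\nu\dot w^+-\kappa\Lambda\dot w^+ .
\]
Let $\omega^+=\omega\setminus\overline{D_0}$. Since $\Lambda$ annihilates locally constant functions, the trace and Poincar\'e inequalities yield
\begin{equation}\label{eq:ext}
\|T_gz\|_{H^{-1/2}(\Sigma)}\le C\|\nabla\dot w\|_{L^2(\omega^+)} .
\end{equation}

\emph{Step 3: comparison with $\delta_g$.} Extend $u_1|_{\omega\setminus D_1}$ to a function $\tilde u_1$ that is bounded in $C^{2,\alpha}(\overline\omega)$. Then $\tilde u_1\to u$ in $C^2(\overline{\omega^+})$. Put $w=u_2-\tilde u_1$ on $\omega\setminus D_2$. In $\omega^+$ we have
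\[
v_2-v_1=w\circ\Psi_2+V\cdot\int_0^1\nabla\tilde u_1(\,\cdot+V_1+sV)\,ds .
\]
The integral tends to $\nabla u$ in $C^1(\overline{\omega^+})$. Together with \eqref{eq:mat}, this gives
\begin{equation}\label{eq:w}
\|\nabla\dot w\|_{L^2(\omega^+)}\le C\|\nabla w\|_{L^2(\omega\setminus D_2)}+o(\|z\|).
\end{equation}
Up to a null set, $\omega\setminus D_2$ consists of $\omega\cap G$, where $w=u_2-u_1$, and of the layer $\{h_2(y)<t<h_1(y)\}$. The reflection $t\mapsto2h_1(y)-t$ maps the layer into $\omega\cap G$ and moves points by at most $2|h(y)|$. Since $\nabla^2w$ is bounded,
\[
\|\nabla w\|^2_{L^2(\omega\setminus D_2)}\le C\delta_g^2+C\int_S|h|^3=C\delta_g^2+o(\|z\|^2).
\]
With \eqref{eq:ext} and \eqref{eq:w}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:gar}
For every $z=(h,\tau)\in H$,
\[
\|\rho a\|_{H^{1/2}}\le C\bigl(\|T_gz\|_{H^{-1/2}}+\|h\|_{L^2}+|\tau|\bigr).
\]
If $n=2$, the same bound holds for $\|\rho b\|_{H^{1/2}}$.
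\end{lemma}

\begin{proof}
We may assume that $h$ is smooth. Test \eqref{eq:T} with $\rho a$. The tangential term is of lower order, because
\[
\int_\Sigma\rho\,b\cdot\nabla_\Sigma(\rho a)=\int_\Sigma\rho^2\bigl(b\cdot\nabla_\Sigma a-\tfrac12\dv_\Sigma(ab)\bigr).
\]
The first claim follows from $\|f\|_{H^{1/2}}^2\le C(\langle\Lambda f,f\rangle+\|f\|_{L^2}^2)$. Formula \eqref{eq:T} then bounds $\dv_\Sigma(\rho b)$ in $H^{-1/2}$. For $n=2$ this is the arclength derivative of the only component of $\rho b$, which gives the second claim.
\end{proof}

\subsubsection*{Construction of currents}
We need a quantitative Runge approximation. Its proof follows the duality argument of R\"uland and Salo \cite{RS}.

\begin{lemma}\label{lem:runge}
Let $\sigma$ be an inclusion and $m\in\N$. Let $K$ be compact and $U$ open, with $\overline D\subseteq K\subseteq U\subseteq\Omega$ and $\Omega\setminus K$ connected. There is $C>0$ with the following property. For $\epsilon\in(0,1)$ and $v\in H^1(U)$ with $\dv(\sigma\nabla v)=0$, there is $g\in W_m$, linear in $v$, such that
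\[
\|\nabla(u^g_\sigma-v)\|_{L^2(K)}\le\epsilon\|v\|_{H^1(U)},\qquad\|g\|_{W_m}\le C\epsilon^{-C}\|v\|_{H^1(U)} .
\]
\end{lemma}

\begin{proof}
Define $A\colon W_m\to L^2(K;\R^n)$ by $Ag=\nabla u^g_\sigma|_K$. For $\xi\in L^2(K;\R^n)$, let $w$ solve
\[
\int_\Omega\sigma\nabla w\cdot\nabla\varphi=\int_K\xi\cdot\nabla\varphi,\qquad\varphi\in H^1(\Omega).
\]
We normalize $w$ by $\int w\psi=0$, for a fixed $\psi\in C_c^\infty(\Gamma')$ of integral one. Since $\langle Ag,\xi\rangle=\int gw$, we have $\|w\|_{H^{-m}(\Gamma')}\le C\|A^*\xi\|$.

The function $w$ is harmonic in $\Omega\setminus K$ and $\partial_\nu w=0$ on $\partial\Omega$. So $\|w\|_{H^1(\Omega)}$ and $\|w\|_{H^1(\partial\Omega)}$ are bounded by $C\|\xi\|$. Take $\chi\in C_c^\infty(U)$ equal to $1$ near $K$. By the equations for $v$ and $w$, interpolation on $\Gamma'$, and \ref{a:cau},
\[
\int_K\xi\cdot\nabla v=\int_U(v\nabla w-w\nabla v)\cdot\nabla\chi\le C\|\xi\|^{1-\theta}\|A^*\xi\|^\theta\|v\|_{H^1(U)}
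\]
for some $\theta\in(0,1)$. By Young's inequality, this is at most $(\frac\epsilon2\|\xi\|+\beta\|A^*\xi\|)\|v\|_{H^1(U)}$, where $\beta=C\epsilon^{-C}$.

Now choose $s=(\epsilon/(2\beta))^2$, $\xi=(AA^*+s)^{-1}(\nabla v|_K)$ and $g=A^*\xi$. The quantity $E^2=s\|\xi\|^2+\|g\|^2$ equals $\int_K\xi\cdot\nabla v$, so $E\le2\beta\|v\|_{H^1(U)}$. Both estimates follow, since $\|g\|\le E$ and $\|Ag-\nabla v\|_{L^2(K)}=s\|\xi\|\le\sqrt s\,E$.
\end{proof}

The first consequence will make the system elliptic. Runge approximation is used in the same way to avoid critical points in hybrid imaging \cite{AC}.

\begin{lemma}\label{lem:dense}
Let $\sigma$ be an inclusion, let $(g_j)$ be as in Theorem~\ref{thm:eit}, and let $p$ be harmonic near $\overline D$. Then $\nabla p$ is a uniform limit on $D$ of gradients $\nabla u^g_\sigma$ with $g\in\operatorname{span}\{g_j\}$.
\end{lemma}

\begin{proof}
By \ref{a:ext}, we can extend $p|_D$ to a continuous, piecewise $C^{2,\alpha}$ function $v$ with compact support in $\Omega$, such that $\partial_\nu v^+=\kappa\partial_\nu p$ and $\Delta v^+=0$ on $\partial D$. Then $f=\dv(\sigma\nabla v)$ is of class $C^\alpha$ and vanishes on $\overline D$.

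Let $f_s$ be the truncations of $f$ in \ref{a:ext}, which vanish near $\overline D$. Let $v_s\in H^1_0(\Omega)$ solve $\dv(\sigma\nabla v_s)=f_s$. Then $v_s\to v$ in $H^1(\Omega)$ and, by \ref{a:sch}, in $C^1(\overline D)$.

Apply Lemma~\ref{lem:runge} to $v_s$, with $K$ a thin closed neighborhood of $\overline D$. By \ref{a:sch} again, the gradients converge uniformly on $D$. The same estimate shows that $g\mapsto\nabla u^g_\sigma|_D$ is continuous from $L^2_\diamond(\Gamma)$ to $L^\infty(D)$, so we may take $g$ in the span of the $g_j$.
\end{proof}

The second consequence is a quantitative form of Isakov's theorem \cite{Isa88}. It is obtained by the method of localized potentials \cite{Geb}.

\begin{lemma}\label{lem:sep}
Let $\sigma_1\ne\sigma_2$ be inclusions and $m\in\N$. There is $C>0$ such that, for every $\ell\ge1$,
\[
\|(\ND_{\sigma_1}-\ND_{\sigma_2})g\|_{L^2(\Gamma)}\ge e^{-C\ell}\|g\|_{W_m}
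\]
on a finite-dimensional subspace of $W_m$ of dimension at least $\ell^{n-1}/C$.
\end{lemma}

\begin{proof}
After possibly exchanging the indices, we find a nonempty open set $B$ and a compact set $K_0$, disjoint from $\overline B$, such that:
\begin{itemize}
\item $K=K_0\cup\overline B\subseteq\Omega$ contains $\overline{D_2}$, and $\Omega\setminus K$ is connected;
\item $\sigma_1-\sigma_2$ is a nonzero constant on $B$ and does not change sign in $\Omega\setminus K_0$.
\end{itemize}
If $D_1=D_2$, let $B$ be a component on which $\kappa_1\ne\kappa_2$, and let $K_0=\overline{D_2}\setminus\overline B$.

If $D_1\ne D_2$, let $G$ be the component of $\Omega\setminus\overline{D_1\cup D_2}$ adjacent to $\partial\Omega$. If $\partial G\cap\Omega$ were contained in $\partial D_1\cap\partial D_2$, then $G$ would be open and closed in both connected sets $\Omega\setminus\overline{D_i}$, which is impossible. So we may assume that there is a point $x\in(\partial G\cap\partial D_1)\setminus\overline{D_2}$. Take a small ball $B_0$ around $x$, a ball $B\Subset B_0\cap D_1$, and $K_0=\Omega\setminus(G\cup B_0)$.

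In both cases, let $U_B\Subset\Omega\setminus K_0$ be a neighborhood of $\overline B$. Let $p$ be a harmonic polynomial of degree at most $\ell$ that vanishes at a fixed point of $B$. These polynomials form a space of dimension at least $\ell^{n-1}/C$. Let $v\in p+H^1_0(U_B)$ solve $\dv(\sigma_2\nabla v)=0$, and set $v=0$ near $K_0$.

In $U_B$ we have $\Delta(v-p)=-\dv((\sigma_2-1)\mathbf 1_B\nabla v)$. Hence $\|\nabla p\|_{L^2(B)}\le C\|\nabla v\|_{L^2(B)}$. By the growth bound for polynomials of degree $\ell$,
\[
\|v\|_{H^1(U_B)}\le C\|p\|_{H^1(U_B)}\le e^{C\ell}\|\nabla v\|_{L^2(B)} .
\]
For any fixed $\eta>0$, Lemma~\ref{lem:runge} therefore gives a current $g$, linear in $p$, such that $u=u^g_{\sigma_2}$ satisfies
\[
\|\nabla(u-v)\|_{L^2(K)}\le\eta\|\nabla v\|_{L^2(B)},\qquad\|g\|_{W_m}\le e^{C_\eta\ell}\|\nabla v\|_{L^2(B)} .
\]
We now use the monotonicity inequalities \cite{KSS,Har19}
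\[
\int_\Omega\frac{\sigma_2}{\sigma_1}(\sigma_1-\sigma_2)|\nabla u|^2\le\langle(\ND_{\sigma_2}-\ND_{\sigma_1})g,g\rangle\le\int_\Omega(\sigma_1-\sigma_2)|\nabla u|^2 .
\]
For small $\eta$ they give $|\langle(\ND_{\sigma_2}-\ND_{\sigma_1})g,g\rangle|\ge c\|\nabla v\|^2_{L^2(B)}$. This shows that $p\mapsto g$ is injective, and proves the estimate on its range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eit}]
Take $\K=\K_L$ and $F_j(\sigma)=\ND_\sigma g_j$. These maps are continuous by \eqref{eq:lip} and satisfy \eqref{eq:full} by Lemma~\ref{lem:sep}. We check Hypothesis~\ref{hyp} at $\sigma_0$, with $T_j=T_{g_j}$ and $\delta_j=\delta_{g_j}$. Condition \ref{h:a} is Lemma~\ref{lem:lin}.

\emph{Condition \ref{h:b}.} Let $a_j$ be the function $a$ for the current $g_j$. Lemma~\ref{lem:dense}, applied to linear functions $p$, shows that the $a_j$ have no common zero on $\Sigma$. By compactness, $s=\sum_{j\le j_0}a_j^2$ is positive for some $j_0$. We have $\rho=\sum_{j\le j_0}(a_j/s)\rho a_j$, and $C^1$ functions are multipliers of $H^{1/2}$. So Lemma~\ref{lem:gar} gives
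\[
\|z\|\le C\sum_{j\le j_0}\|T_jz\|+C(\|h\|_{L^2}+|\tau|).
\]
This is \ref{h:b}, because $H$ embeds compactly into $L^2(S)\times\R^M$.

\emph{Condition \ref{h:c}.} Suppose that $T_jz=0$ for all $j$, and let $p$ be harmonic near $\overline{D_0}$. Test $T_gz=0$ with $p$, use $\Lambda p=\partial_\nu p$, and let $\nabla u^g_{\sigma_0}\to\nabla p$ as in Lemma~\ref{lem:dense}. We obtain
\begin{equation}\label{eq:quad}
\int_\Sigma\rho\bigl(\kappa|\partial_\nu p|^2+|\nabla_\Sigma p|^2\bigr)+\int_{D_0}\frac{\tau}{\kappa-1}|\nabla p|^2=0 .
\end{equation}
Let $x$ be a Lebesgue point of $\rho$. Take as $p$ the $n$ first derivatives of the fundamental solution of the Laplacian with pole $x+s\nu(x)$, and add the resulting identities. The weight multiplying $\rho$ is comparable to $(s+|\cdot-x|)^{-2n}$, so its integral over $\Sigma$ is comparable to $s^{-n-1}$. The volume term is $O(s^{-n})$. Dividing by the integral of the weight and letting $s\to0^+$ gives $\rho(x)=0$. Thus $h=0$. Taking $p$ linear near one component of $D_0$ and zero near the others in \eqref{eq:quad}, we get $\tau=0$.

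\emph{Stability.} We apply Theorem~\ref{thm:abs}. Since $d$ is bounded, it suffices to consider small $\epsilon$. Then $\sigma_1$ and $\sigma_2$ lie in one of finitely many neighborhoods on which \eqref{eq:abs} holds.

For $j\le N$, the function $w=u^{g_j}_{\sigma_1}-u^{g_j}_{\sigma_2}$ is harmonic in $G$, is bounded in $H^1(G)$, and has zero normal derivative on $\partial\Omega$. It is therefore bounded in $H^1(\partial\Omega)$, and $\|w\|_{H^{1/2}(\Gamma')}\le C\epsilon^{1/2}$. By \ref{a:cau}, $\|w\|_{L^2(G)}\le C|\log\epsilon|^{-\mu_0}$.

The gradient of $w$ is bounded in $\omega\cap G$. We use this within distance $s$ of $\partial G$, and Caccioppoli's inequality elsewhere:
\[
\delta_j\le Cs^{1/2}+Cs^{-1}\|w\|_{L^2(G)} .
\]
Optimizing in $s$ gives $\delta_j\le C|\log\epsilon|^{-\mu_0/3}$. By \eqref{eq:abs}, the same bound holds for $\|h_1-h_2\|_{L^2}+|\kappa_1-\kappa_2|$. Finally, $h_1-h_2$ is uniformly Lipschitz, so $\|h_1-h_2\|_\infty\le C\|h_1-h_2\|_{L^2}^{2/(n+1)}$. The estimate for $d(\sigma_1,\sigma_2)$ follows.
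\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We cover the relevant inclusions by countably many compact sets $\mathcal A$, each contained in some $\K_L$. For each of them we show that the compact set
\[
Z=\{\sigma\in\mathcal A:\ND_\sigma g_1=\ND_{\sigma^\dagger}g_1\}
\]
satisfies, in the $L^1$ distance,
\begin{equation}\label{eq:entropy}
\log\pack(Z,\epsilon)=o(|\log\epsilon|^n).
\end{equation}
This is enough. Indeed, by \eqref{eq:lip} and Lemma~\ref{lem:sep}, Theorem~\ref{thm:random} then applies to $\{\ND_\sigma-\ND_{\sigma^\dagger}:\sigma\in Z,\ \sigma\ne\sigma^\dagger\}$. Within a chart, the $L^1$ distance is bounded by a multiple of the distance in $H$, so we may work with the latter.

\smallskip
\emph{Proof of \ref{t:i}.} Every analytic element of $\K_L$ has a closed neighborhood contained in a chart with analytic $S$; one can take $S=\partial D$. Countably many of these neighborhoods cover all the analytic elements. Let $P_\ell$ be the spectral projection of $\sqrt{-\Delta_S}$ onto $[0,\ell]$. We use the norm $\|h\|_{H^{1/2}}=\|Jh\|_{L^2}$, where $J=(1-\Delta_S)^{1/4}$. For $q\in\N$, let $\mathcal A$ consist of the elements of one such neighborhood with
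\begin{equation}\label{eq:tail}
\|(I-P_\ell)h\|_{H^{1/2}}\le qe^{-\ell/q}\qquad\text{for all }\ell\ge1 .
\end{equation}
By \ref{a:spec}, these countably many compact sets consist of analytic inclusions and cover all of them.

Fix $\theta>0$ and $\sigma_0\in Z$, and consider the function $a$ for the current $g_1$. It is analytic by \ref{a:sch}. If it vanished on a whole component of $\Sigma$, the potential would be constant inside that component. By unique continuation it would be constant in $\Omega\setminus D_0$, against $g_1\ne0$. Hence $\{a=0\}$ is a closed null set. Choose $\chi\in C^\infty(S;[0,1])$ equal to $1$ near this set, with $\int_S\chi^2\le\theta$.

Let $z=(h,\tau)$ be the difference of the coordinates of two elements of $Z$ close to $\sigma_0$. For these $\delta_{g_1}=0$. Since $(1-\chi)/a$ is of class $C^1$, Lemmas~\ref{lem:lin} and~\ref{lem:gar} give
\[
\|(1-\chi)h\|_{H^{1/2}}\le C_\chi(\|h\|_{L^2}+|\tau|)+o(\|z\|).
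\]
The commutator $[J,\chi]$ is bounded on $L^2(S)$. Hence, for pairs in a small neighborhood $U$ of $\sigma_0$ in $Z$,
\begin{equation}\label{eq:chi}
\|z\|\le2\|\chi Jh\|_{L^2}+C_\chi(\|h\|_{L^2}+|\tau|).
\end{equation}

By \ref{a:spec}, the squared Hilbert--Schmidt norm of $\chi P_\ell$ is at most $C_S\theta\ell^{n-1}$. So there is an operator $R_\ell$ with
\[
\|R_\ell\|\le1,\qquad\|\chi P_\ell-R_\ell\|\le\tfrac18,\qquad\operatorname{rank}R_\ell\le64\,C_S\theta\ell^{n-1}.
\]
Fix $\ell_0$ so that $C_\chi\|(I-P_{\ell_0})h\|_{L^2}\le\frac14\|h\|_{H^{1/2}}$ for all $h$. From \eqref{eq:tail} and \eqref{eq:chi} we deduce
\[
\|z\|\le4\|R_\ell Jh\|_{L^2}+2C_\chi\bigl(\|P_{\ell_0}h\|_{L^2}+|\tau|\bigr)+8qe^{-\ell/q}.
\]
Take $\ell=q\log(16q/\epsilon)$, so that the last term equals $\epsilon/2$. The linear map
\[
(h,\tau)\mapsto(4R_\ell Jh,\ 2C_\chi P_{\ell_0}h,\ 2C_\chi\tau)
\]
then sends $\epsilon$-separated subsets of $\iota(U)$ injectively to $\epsilon/2$-separated sets. These lie in a ball of radius independent of $\epsilon$, in a normed space of dimension at most $64C_S\theta\ell^{n-1}+O(1)$. Comparing volumes, we find
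\[
\limsup_{\epsilon\to0}\frac{\log\pack(\iota(U),\epsilon)}{|\log\epsilon|^n}\le64\,C_Sq^{n-1}\theta .
\]
Finitely many sets $U$ cover $Z$, so $Z$ obeys the same bound. Since $\theta$ is arbitrary, \eqref{eq:entropy} follows.

\smallskip
\emph{Proof of \ref{t:ii}.} Take $\mathcal A=\K_L$ with $L\in\N$, and let $\sigma_0\in Z$. We claim that $(a,b)$ has no zero on $\Sigma$. For a connected inclusion, this is the fact behind the local uniqueness theorem of \cite{AIP}.

Let $\psi$ be a stream function of $u=u^{g_1}_{\sigma_0}$, that is, $\nabla\psi=\sigma_0\nabla^\perp u$. By \ref{a:plane}, $f=u+i\psi$ is quasiconformal near any point $x\in\Sigma$. Suppose that $a$ and $b$ vanish at $x$. Then both one-sided gradients of $u$ vanish there, and
\[
m(r):=\max_{|y|\le r}|f(x+y)-f(x)|=O(r^2).
\]
By compactness of quasiconformal maps, every sequence $r\to0$ has a subsequence along which $(f(x+r\,\cdot)-f(x))/m(r)$ converges, locally uniformly and weakly in $H^1_{\rm loc}$. The limit $u_0+i\psi_0$ is a quasiconformal map of $\C$. In suitable coordinates, $P=u_0+i\psi_0$ is holomorphic in the upper half-plane and $Q=\kappa u_0+i\psi_0$ in the lower one.

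On $\R$ we have $2\kappa P=(1+\kappa)Q+(1-\kappa)\overline Q$. So $P$ extends by reflection to an entire function, and likewise $Q$. Quasiconformal maps grow polynomially, hence $P$ and $Q$ are polynomials. They have the same degree, since $\operatorname{Re}Q=\kappa\operatorname{Re}P$ and $\operatorname{Im}Q=\operatorname{Im}P$ on $\R$. This degree is the winding number of $u_0+i\psi_0$ on large circles, which is $1$. Every limit is thus homogeneous of degree one, and $m(2r)/m(r)\to2$. This contradicts $m(r)=O(r^2)$ and proves the claim.

By the claim and Lemmas~\ref{lem:lin} and~\ref{lem:gar}, estimate \eqref{eq:chi} holds with $\chi=0$. Therefore $\|z\|\le C(\|P_{\ell_0}h\|_{L^2}+|\tau|)$ for a fixed $\ell_0$. It follows that $\log\pack(Z,\epsilon)=O(|\log\epsilon|)$, which implies \eqref{eq:entropy}.
\end{proof}

\subsection{Inverse obstacle scattering}
Fix a wavenumber $k>0$. An \emph{obstacle} is a pair $(D,\lambda)$, where $D$ is a nonempty bounded open set of class $C^{2,\alpha}$ with $\R^n\setminus\overline D$ connected, and $\lambda\in C^{1,\alpha}(\partial D;\C)$ satisfies $\operatorname{Im}\lambda\ge0$. For a direction $\vartheta\in S^{n-1}$, the total field $u=e^{ikx\cdot\vartheta}+u^s$ solves
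\[
\Delta u+k^2u=0\quad\text{in }\R^n\setminus\overline D,\qquad\partial_\nu u+\lambda u=0\quad\text{on }\partial D,
\]
where $u^s$ satisfies the Sommerfeld radiation condition. The case $\lambda=0$ is the sound-hard obstacle. Let $u^\infty(\cdot,\vartheta)\in L^2(S^{n-1})$ be the far-field pattern of $u^s$.

\medskip
\textbf{Inverse obstacle problem.} Given $u^\infty(\cdot,\vartheta_1),\dots,u^\infty(\cdot,\vartheta_N)$, find $D$ and $\lambda$.
\medskip

Let $\mathcal O_L$ be the set of obstacles such that
\begin{itemize}
\item $D$ is $L$-regular and contained in $B(0,L)$;
\item $\|\lambda\|_{C^{1,\alpha}(\partial D)}\le L$.
\end{itemize}

\begin{theorem}\label{thm:scat}
Let $(\vartheta_j)_{j\in\N}$ be dense in $S^{n-1}$ and let $L\ge1$. There exists $N\in\N$ such that two elements of $\mathcal O_L$ with the same far-field patterns for $\vartheta_1,\dots,\vartheta_N$ are equal.
\end{theorem}

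Here a touching argument takes the place of Hypothesis~\ref{hyp}. It relies on the following analogue of Lemma~\ref{lem:dense}. We write $u_j$ for the total field with direction $\vartheta_j$.

\begin{lemma}\label{lem:jet}
Let $(D,\lambda)$ be an obstacle and $x\in\R^n\setminus D$. Let $\mathcal J$ be a linear functional of the $2$-jet at $x$ such that $\mathcal Ju_j=0$ for all $j$. Then $\mathcal Jv=0$ for every compactly supported $v\in C^{2,\alpha}(\R^n\setminus D)$ that satisfies the boundary condition and for which $f=(\Delta+k^2)v$ vanishes on $\partial D\cup\{x\}$.
\end{lemma}

\begin{proof}
The complement of $\overline D\cup\{x\}$ is connected. By Runge approximation, every solution of the Helmholtz equation near this set is a uniform limit, in a neighborhood of it, of combinations of the plane waves with directions $\vartheta_j$. Hence $\mathcal J$ annihilates the total field generated by any such incident wave.

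Let $f_s$ be the truncations of $f$ from \ref{a:ext}, which vanish near $\partial D\cup\{x\}$. Let $v_s$ be the radiating solution of $(\Delta+k^2)v_s=f_s$ with the boundary condition. It is the total field generated by the volume potential of $f_s$, so $\mathcal Jv_s=0$. By Schauder estimates, $v_s\to v$ locally in $C^2(\R^n\setminus D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scat}]
We endow $\mathcal O_L$ with the Hausdorff distance between the graphs of the impedances in $\R^n\times\C$, which makes it compact. We use two standard consequences of Schauder estimates and of uniqueness for the direct problem. The total fields are locally bounded in $C^{2,\alpha}$ up to the boundary, uniformly on $\mathcal O_L$. Moreover, they converge, with their far-field patterns, along convergent sequences of obstacles. We verify the assumptions of Lemma~\ref{lem:cover}.

If two obstacles have the same far-field pattern for $\vartheta_j$, then by Rellich's lemma their total fields agree in the unbounded component $G$ of $\R^n\setminus\overline{D_1\cup D_2}$. If also $D_1=D_2$, then $\lambda_1=\lambda_2$. Otherwise $u_j$ would have zero Cauchy data on the open set $\{\lambda_1\ne\lambda_2\}$, and would vanish identically.

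\emph{Complete data.} Property \eqref{eq:full} is classical \cite{KK,CK}; we include the short proof. If $D_1\ne D_2$, then as in Lemma~\ref{lem:sep} we may assume that there is $x\in(\partial G\cap\partial D_2)\setminus\overline{D_1}$. All the total fields of the first obstacle then satisfy $\partial_\nu u_j+\lambda_2u_j=0$ at $x$. This contradicts Lemma~\ref{lem:jet}, applied to $y\mapsto\sin(k\nu(x)\cdot(y-x))$ cut off outside a small ball around $x$.

\emph{Nearby obstacles.} Suppose that no finite set of directions gives injectivity near $(D_0,\lambda_0)$. Then there is a sequence of pairs of distinct obstacles $(D_1,\lambda_1)$, $(D_2,\lambda_2)$, both tending to $(D_0,\lambda_0)$, such that for each $j$ their far-field patterns for $\vartheta_j$ eventually agree. We have seen that $D_1\ne D_2$, so we may assume that $D_2\not\subseteq\overline{D_1}$. Both boundaries are graphs in a common chart, hence $G=\R^n\setminus\overline{D_1\cup D_2}$.

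Let $x$ maximize $\dist(\cdot,D_1)$ on $\overline{D_2}$, and let $t>0$ be the maximum. Since $t\to0$, the distance function is $C^1$ near $x$, with a unit gradient $\nu$ at $x$. Thus $x\in\partial D_2\cap\partial G$. The \emph{same} vector $\nu$ is the outer normal to $D_2$ at $x$ and to $D_1$ at $x-t\nu$.

Fix $i$ and $j$, and let $u_i,u_j$ be total fields of the first obstacle. By the two boundary conditions, the Wronskian $u_i\partial_\nu u_j-u_j\partial_\nu u_i$ vanishes at both $x-t\nu$ and $x$. Therefore its derivative
\[
u_i\,\partial_\nu^2u_j-u_j\,\partial_\nu^2u_i,\qquad\text{where }\partial^2_\nu u=\nabla^2u[\nu,\nu],
\]
has zero mean on the segment joining these points. Along a subsequence, $x\to x_0\in\partial D_0$. In the limit, the total fields of $(D_0,\lambda_0)$ give vectors $(u_j(x_0),\partial^2_\nu u_j(x_0))\in\C^2$ that are pairwise linearly dependent. Hence a nontrivial functional $\mathcal Ju=c_1u(x_0)+c_2\partial_\nu^2u(x_0)$ annihilates all of them.

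Let $\Sigma=\partial D_0$ and $\phi\in C^{2,\alpha}(\Sigma)$. By \ref{a:ext}, there is a compactly supported $v$ with $v=\phi$, $\partial_\nu v=-\lambda_0\phi$ and $\Delta v=-k^2\phi$ on $\Sigma$. Lemma~\ref{lem:jet} gives $\mathcal Jv=0$. On the other hand,
\[
\partial_\nu^2v=-\Delta_\Sigma\phi+(\lambda_0\dv_\Sigma\nu-k^2)\phi\qquad\text{on }\Sigma,
\]
and $\phi(x_0)$ and $\Delta_\Sigma\phi(x_0)$ are arbitrary. So $c_1=c_2=0$, a contradiction. Lemma~\ref{lem:cover} concludes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}
We have shown that, for inclusions and obstacles, uniqueness from finitely many experiments does not require a finite-dimensional model. Regularity bounds are enough. For a fixed inclusion and a random current even these can be dropped, in the plane and in the analytic class. Several questions are not settled here.
\begin{itemize}
\item We have no explicit bound for $N$ in terms of $L$. It would require quantitative versions of Lemmas~\ref{lem:cover}, \ref{lem:lin} and~\ref{lem:dense}.
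\item The background is known and the interfaces are not nested. In a layered medium the data cannot be continued exactly across an unknown outer interface, so Hypothesis~\ref{hyp}\ref{h:a} is not available for the inner ones.
\item For $n\ge3$, Theorem~\ref{thm:two} uses analyticity near the zeros of $\partial_\nu u$, where ellipticity fails. We do not know whether two currents also suffice among $C^{2,\alpha}$ inclusions.
\item The touching argument and the estimate of Lemma~\ref{lem:gar} use little of the scalar structure. It is natural to try them on the Maxwell and Lam\'e systems.
\end{itemize}

\appendix

\section{Classical facts used in the proofs}\label{sec:app}

\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{a:sch} \emph{Transmission problems} (\cite[Chapter~3]{LU}, \cite[Chapter~6]{Mor}). Let $\sigma\in\K_L$ and $U'\Subset U\subseteq\Omega$, and let $u\in H^1(U)$ solve $\dv(\sigma\nabla u)=f$. In $U'$, the function $u$ is $C^{2,\alpha}$ up to $\partial D$ from both sides. Its norms are at most $C(\|u\|_{L^2(U)}+\|f\|_{C^\alpha(U)})$, uniformly in $\sigma\in\K_L$. If $\partial D$ is analytic and $f=0$, then $u$ is analytic up to $\partial D$ from both sides.

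\item\label{a:ext} \emph{Extension and truncation.} Let $\Sigma$ be a closed $C^{2,\alpha}$ hypersurface and let $\phi_i\in C^{2-i,\alpha}(\Sigma)$ for $i=0,1,2$. There is $v\in C^{2,\alpha}(\R^n)$, supported in any given neighborhood of $\Sigma$, with $(v,\partial_\nu v,\Delta v)=(\phi_0,\phi_1,\phi_2)$ on $\Sigma$. After localizing the data and flattening $\Sigma$, this is the trace theorem in H\"older spaces.

Next, let $f\in C^\alpha$ vanish on a closed set $E$. Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,+\infty)$. The truncations $f_s=\chi(\dist(\cdot,E)/s)f$ are bounded in $C^\alpha$ and tend to $f$ uniformly as $s\to0$.

\item\label{a:cau} \emph{The Cauchy problem} (\cite[Theorems~1.7 and~1.9]{ARRV}). Let $G\subseteq\Omega$ be a connected open set containing a collar of $\partial\Omega$. Let $w$ be harmonic in $G$, with $\partial_\nu w=0$ on $\Gamma'$, $\|w\|_{H^1(G)}\le1$ and $\|w\|_{H^{1/2}(\Gamma')}\le\epsilon<\frac12$. On each compact subset of $G$, $|w|+|\nabla w|\le C\epsilon^\theta$, with $C,\theta>0$ independent of $w$ and $\epsilon$. If $G$ is Lipschitz, then $\|w\|_{L^2(G)}\le C|\log\epsilon|^{-\mu_0}$, where $C,\mu_0>0$ depend only on $\Omega$, $\Gamma'$, the collar and the Lipschitz constants of $G$.

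\item\label{a:spec} \emph{Eigenfunction expansions.} On a smooth closed manifold $S$ of dimension $n-1$, the local Weyl law bounds the kernel of $P_\ell$ on the diagonal by $C_S\ell^{n-1}$ for $\ell\ge1$. If $S$ and its metric are analytic, a function $h$ is analytic if and only if $\|(I-P_\ell)h\|_{H^{1/2}}$ decays exponentially in $\ell$ \cite{See}.

\item\label{a:plane} \emph{Critical points in the plane} (\cite{AM}). Let $\Omega\subseteq\R^2$ be simply connected, and let $\sigma$ be bounded above and below by positive constants. Let the current $g\ne0$ be nonnegative on an arc of $\partial\Omega$ and nonpositive on its complement. Then the potential $u$ has no geometric critical points. That is, if $\psi$ is its stream function, the quasiregular map $u+i\psi$ is locally injective in $\Omega$.
\end{enumerate}

\end{document}
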